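\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cone}{\operatorname{c}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Maximal spectra of semialgebraic sets]{On the topological type of the maximal spectrum of a semialgebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 54D35; Secondary 54C30, 57Q25}
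\keywords{Semialgebraic function, maximal spectrum, remainder, link at infinity, Nash manifold}

\begin{abstract}
Let $\beta M$ be the maximal spectrum of the ring of bounded continuous semialgebraic functions on a semialgebraic set $M$. Fernando and Gamboa showed that the space $\beta M$ determines the locally compact part of $M$, apart from its endpoints. We prove that it determines all of $M$ apart from a finite set of points, the tips, which are defined by their local topological type. No type of tip can be dropped from this statement. We also show that $\beta M$ retains piecewise linear information at infinity, and we classify the maximal spectra of Nash manifolds. In dimension other than $5$, two Nash manifolds have homeomorphic maximal spectra exactly when some homeomorphism between them is semialgebraic outside a compact set.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $M$ and $N$ are semialgebraic subsets of Euclidean spaces, and semialgebraic maps are continuous unless we say otherwise. The ring $\Ss(M)$ of semialgebraic functions on $M$ and its subring $\Ss^*(M)$ of bounded functions have homeomorphic maximal spectra. We write $\beta M$ for this space. It is a compactification of $M$, with \emph{remainder} $\partial M:=\beta M\setminus M$. Let $M_{\lc}$ be the set of points at which $M$ is locally compact. Let $\eta(M)$ be the finite set of \emph{endpoints}, the points at which the germ of $M$ is homeomorphic to the germ of $[0,1)$ at $0$.

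Fernando and Gamboa \cite{FG1} studied how much of $M$ can be recovered from these objects. The ring $\Ss(M)$ determines $M$, and $\Ss^*(M)$ determines $M\setminus\eta(M)$, up to semialgebraic homeomorphism; in \cite[\S1]{FG2} these facts are traced back to work of Schwartz. The prime spectra determine the same sets up to homeomorphism. For the maximal spectrum, the best result known to us is \cite[Thm.~4]{FG1}: \emph{a homeomorphism $\beta N\to\beta M$ maps $N_{\lc}\setminus\eta(N)$ onto $M_{\lc}\setminus\eta(M)$.} This leaves two questions. What happens to the points outside $N_{\lc}$? And when are $\beta N$ and $\beta M$ homeomorphic?

\subsection*{Main results}
Let $K$ be a bounded semialgebraic set, which may be empty and need not be closed. Put
\[
\cone(K):=\{(r,rq):0<r\le1,\ q\in K\}\cup\{0\},\qquad T(K):=\big((0,1]\times\cone(K)\big)\cup\{o\},
\]
where $o$ is the origin. We call $p\in M$ a \emph{tip} if the germ $(M,p)$ is homeomorphic to $(T(K),o)$ for some $K$, and a \emph{semialgebraic tip} if the homeomorphism can be chosen semialgebraic. The set of tips is denoted by $\tau(M)$. Endpoints correspond to $K=\varnothing$. Our first result removes local compactness from the theorem of Fernando and Gamboa.

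\begin{mthm}[Recovery of points]\label{A}
The set $\tau(M)$ is finite, and $\tau(M)\cap M_{\lc}=\eta(M)$. Every homeomorphism $\gamma:\beta N\to\beta M$ maps $N\setminus\tau(N)$ onto $M\setminus\tau(M)$.
\end{mthm}

\begin{mthm}[Deletion of tips]\label{B}
If $p$ is a semialgebraic tip of $M$, there is a homeomorphism $\beta M\to\beta(M\setminus\{p\})$ that sends $p$ into the remainder.
\end{mthm}

Every topological type of tip is realized by a semialgebraic tip. So among exceptional sets defined by the local topology of $M$, the one in Theorem \ref{A} is the smallest possible. For instance, let $N$ be an open ball of dimension at least $2$, and let $M$ be $N$ together with one boundary point. These sets have no endpoints and are not homeomorphic, yet $\beta N\cong\beta M$. Thus $\beta M$ does \emph{not} determine $M\setminus\eta(M)$. (A sentence to the contrary in \S1.3 of the arXiv version of \cite{FG2} has to be read as referring to homeomorphisms that come from the prime spectra.)

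For the second question we consider locally compact sets. By Theorem \ref{B} we may delete their endpoints. Near infinity such a set is a \emph{collar} $P\times(0,1]$ over a compact polyhedron $P$, its \emph{link at infinity} (see \ref{links}). Although $\beta M$ is only a topological space, it contains piecewise linear (PL) information about this link.

\begin{mthm}[Links at infinity]\label{C}
Let $N$ and $M$ be locally compact and without endpoints, with links at infinity $P$ and $Q$. If $\beta N\cong\beta M$, then there is a PL surjection $P\to Q$ with contractible fibers.
\end{mthm}

This leads to a complete classification when the links are manifolds, and in particular for Nash manifolds of any dimension $d+1$.

\begin{mthm}[Classification]\label{D}
Let $N$ and $M$ be locally compact and without endpoints, and assume that their links at infinity $P$ and $Q$ are closed PL manifolds of dimension $d$. Consider the following conditions.
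\begin{itemize}
\item[(i)] $\beta N$ and $\beta M$ are homeomorphic.
\item[(ii)] Some homeomorphism $N\to M$ has the form $g\times\id$ on suitable collars, where $g:P\to Q$ is a homeomorphism that is PL outside a finite set.
\item[(iii)] Some homeomorphism $N\to M$ is semialgebraic outside a compact set.
\end{itemize}
Then {\rm(i)} and {\rm(ii)} are equivalent. If $d\ne4$, they are also equivalent to {\rm(iii)}. For $d=4$, the equivalence with {\rm(iii)} holds for all such $N,M$ if and only if the PL Schoenflies conjecture holds in $S^4$.
\end{mthm}

The conjecture in question asserts that each PL $3$-sphere in $S^4$ bounds PL balls on both sides. Two matters are not settled here. We do not decide which tips that are not semialgebraic can be sent into a remainder. Nor do we classify the spaces $\beta M$ for singular links, where (i) does not imply (iii) (Examples \ref{ex}).

\subsection*{Structure of the article}
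Section \ref{s1} collects known facts. In Section \ref{s2} we describe $\beta M$ near an arbitrary point of the remainder and prove Theorem \ref{B}. Theorem \ref{A} is proved in Section \ref{s3}, and Theorems \ref{C} and \ref{D} in Section \ref{s4}. The Appendix derives what we need about manifolds from classical theorems.

\section{Preliminaries on maximal spectra}\label{s1}

We use freely the basic results of \cite{BCR}, such as cell decomposition, triangulation and Hardt triviality. Up to semialgebraic homeomorphism, every semialgebraic set is bounded. The symbol $\cl$ always denotes closure in a maximal spectrum.

\subsection{Basic properties}\label{basic}
The following facts are recalled in \cite[\S1]{FG1}.
\begin{itemize}
\item[(a)] $\beta M$ is a Hausdorff compactification of $M$. Each $f\in\Ss^*(M)$ has a continuous extension $\widehat f$ to $\beta M$, and these extensions separate points.
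\item[(b)] A semialgebraic map $N\to M$ extends continuously to $\beta N\to\beta M$.
\item[(c)] For closed semialgebraic $C,C'\subset M$ we have $\cl(C)=\beta C$ and $\cl(C\cap C')=\cl(C)\cap\cl(C')$.
\item[(d)] $\rho(M):=M\setminus M_{\lc}$ is semialgebraic and closed in $M$. If $M\neq\varnothing$, it has smaller dimension than $M$.
\end{itemize}
If $M$ is dense in a compact semialgebraic set $X$, the inclusion extends to a closed surjection $q:\beta M\to X$. As for any map of compactifications, $q^{-1}(M)=M$.

We say that a semialgebraic set $V\subset M$ \emph{surrounds} a point or subset $Z$ of $\beta M$ if $\cl(M\setminus V)$ misses $Z$. By (a), the closures of the closed semialgebraic sets surrounding a compact set $Z$ form a basis of neighborhoods of $Z$. By (c), $V$ surrounds $\cl(C)$ whenever $C$ is a closed semialgebraic set inside the interior of $V$ in $M$. If $V$ surrounds $x$, then $\beta V$ and $\beta M$ can be identified near $x$: both contain $\beta C$ as a neighborhood of $x$, for a closed semialgebraic subset $C\subset V$ of $M$ that surrounds $x$.

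\begin{lem}\label{ext}
Let $H:N'\to M'$ be a homeomorphism between dense subsets of $N$ and $M$. If $H$ has a limit in $\beta M$ at every point of $\beta N$, and likewise for $H^{-1}$, then $H$ extends to a homeomorphism $\beta N\to\beta M$. The limit at $y$ exists if $y\in N'$, or if $H$ is defined and semialgebraic on a set surrounding $y$.
\end{lem}
\begin{proof}
Both maps extend by continuity, and the extensions are mutually inverse by density. The last assertion follows from (b) and (c).
\end{proof}

\subsection{Links at infinity}\label{links}
Let $M$ be locally compact. A \emph{gauge} is a semialgebraic function $s:M\to(0,\frac12]$ such that $\{s\ge c\}$ is compact for each $c>0$. Gauges exist, and $\partial M=\{\widehat s=0\}$. By the \L ojasiewicz inequality \cite[\S2.6]{BCR}, a positive semialgebraic function on a closed semialgebraic subset of $M$ exceeds $s^k$ for all large $k$.

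A \emph{collar} is a closed semialgebraic embedding of $P\times(0,1]$ in $M$, with $P$ a compact polyhedron, such that $P\times(0,1)$ has compact complement. Collars exist by Hardt triviality. Each collar gives a semialgebraic compactification $\ol M:=M\cup(P\times\{0\})$, and we write $\pr$ for its projection to $P$. By uniqueness of links \cite{CK}, $P$ is semialgebraically homeomorphic to $\{s=c\}$ for any gauge $s$ and small $c>0$. By the theorem of Shiota and Yokoi \cite{SY}, semialgebraically homeomorphic compact polyhedra are PL homeomorphic. Hence $P$ is unique up to PL homeomorphism. If $M$ is a Nash manifold, $P$ is a closed PL manifold.

\section{Neighborhoods of the points of the remainder}\label{s2}

In \cite[\S3]{FG1}, countable bases of horn-shaped neighborhoods are built for the points of $\partial M$ given by formal paths. We extend this to all points of $\partial M$ and determine the shape of the neighborhoods.

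Let $B:=(0,1]\times[-1,1]^e$, with coordinates $(s,z_1,\dots,z_e)$. Call $x\in\partial B$ \emph{generic} if it lies in the closure of no semialgebraic set of dimension $\le e$. Applying \ref{basic}(c) to the frontier of a semialgebraic set $A\subset B$, we see that $A$ surrounds a generic point $x$ as soon as $x\in\cl(A)$.

\begin{lem}\label{box}
A generic point $x\in\partial B$ has a countable basis of neighborhoods. If $U$ surrounds $x$, there is a semialgebraic homeomorphism $\theta$ of $B$, preserving each face, such that $\theta(\frac12B)$ lies in $U$ and surrounds $x$.
\end{lem}
\begin{proof}
For $e=0$, the sets surrounding $x$ are those containing some $(0,c]$, and both claims are clear. For $e>0$ write $B=B'\times[-1,1]$, and let $x'\in\partial B'$ be the image of $x$. Let $A\subset B'$ be closed semialgebraic of dimension $<e$. Some closed set $C$ surrounding $x$ misses $A\times[-1,1]$. Its projection is closed, misses $A$ and has $x'$ in its closure, so $x'\notin\cl(A)$. Thus $x'$ is generic, and we may use induction.

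By cell decomposition, $U$ contains a cell
\[
U_0=\{(w,z):w\in U',\ f(w)<z<g(w)\}
\]
that surrounds $x$. Then $U'$ surrounds $x'$. Choose $\theta'$ for $U'$ by induction, and put $B_1:=\theta'(\frac12B')$. Choose a closed set $C\subset U_0\cap(B_1\times[-1,1])$ surrounding $x$. For large $k$, the functions $f_1:=f+(s/2)^k$ and $g_1:=g-(s/2)^k$ satisfy $-1<f_1<g_1<1$ on $B_1$ and $f_1<z<g_1$ on $C$. Extend them to $B'$ by a semialgebraic retraction onto $B_1$. Let $\theta$ cover $\theta'$ and act on the last coordinate by the piecewise affine map that sends $-1,-\frac12,\frac12,1$ to $-1,f_1(\theta'w),g_1(\theta'w),1$. Then $C\subset\theta(\frac12B)\subset U$, as required.

For the first claim, let $F$ be the ordered field of germs at $x'$ of semialgebraic functions defined on sets surrounding $x'$. It suffices to show that each subset of $F$ has a countable cofinal subset. Indeed, $U'$, $f$ and $g$ above can then be taken from fixed countable families.

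The field $F$ has finite transcendence degree over $\R$. So its natural valuation $v$ has residue field $\R$ and a countable value group. Suppose that $(a_\xi)_{\xi<\omega_1}$ is strictly increasing in $F$. For fixed $\xi$, the value $v(a_\zeta-a_\xi)$ is nonincreasing in $\zeta>\xi$, so it is eventually equal to some $v_\xi$. The $v_\xi$ are nondecreasing, so after discarding an initial segment they all equal $v(b)$ for some $b>0$. The residues of $(a_\xi-a_0)/b$ then form a nondecreasing $\omega_1$-sequence of real numbers that is not eventually constant. This is impossible.
\end{proof}

Let $K'$ be a bounded semialgebraic set and put $E:=B\times\cone(K')$. We identify $B$ with $B\times\{0\}$. Let $r$ be the radial coordinate of the cone, and set
\[
\nu:=\max\{s,|z_1|,\dots,|z_e|,r\},\qquad\Lambda:=\{\nu=1\}\subset E.
\]
The set $[-1,1]^e\times\cone(K')$ is the cone over its subset $K:=\{\max\{|z_i|,r\}=1\}$. So $E\cup\{o\}$ is a copy of $T(K)$.

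\begin{lem}\label{model}
Let $x\in\partial B\subset\beta E$ be generic. There is a homeomorphism $\Theta$ of $E$ with the following properties.
\begin{itemize}
\item[(i)] It fixes $\Lambda$ pointwise and is semialgebraic on $\{\nu\ge c\}$ for each $c>0$.
\item[(ii)] The sets $V_k:=\Theta(\{\nu\le2^{-k}\})$ surround $x$, and their closures form a basis of neighborhoods of $x$.
\item[(iii)] It extends to a homeomorphism $\beta(E\cup\{o\})\to\beta E$ that sends $o$ to $x$.
\end{itemize}
\end{lem}
\begin{proof}
\step{Step 1.} Let $U\subset E$ be an open set surrounding $x$, and apply Lemma \ref{box} to $U\cap B$ to get $\theta'$. The distance to $E\setminus U$ is positive on $B_1:=\theta'(\frac12B)$. So for large $l$ the set
\[
V:=(B_1\times\cone(K'))\cap\{r\le(s/2)^l\}
\]
lies in $U$. It surrounds $x$, because its interior contains a closed subset of $B$ whose closure contains $x$. As $x$ has a countable basis in $\beta B$, this also gives a sequence $U_0,U_1,\dots$ of sets surrounding $x$ in $E$ whose closures form a basis at $x$.

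Extend $\theta'$ to $E$ by moving points along the rays of the cone, piecewise affinely, so that $r=0,\frac12,1$ go to $r=0,(s/2)^l,1$, with $s$ evaluated at the image point. We get a semialgebraic homeomorphism $\theta$ of $E$ that preserves $B$ and $\Lambda$ and satisfies $\theta(\frac12E)=V$. After precomposing with $\xi\mapsto\nu(\xi)\,\theta^{-1}(\xi/\nu(\xi))$, we may assume that $\theta$ fixes $\Lambda$ pointwise.

\step{Step 2.} We define closed semialgebraic embeddings $\iota_k:E\to E$ with $\iota_k^{-1}(B)=B$ whose images $V_k$ surround $x$. Put $\iota_0:=\id$. Given $\iota_k$, the point $\iota_k^{-1}(x)$ is again a generic point of $\partial B$. Apply Step 1 to this point and to the interior of $\iota_k^{-1}(U_k)$, call the result $\theta_k$, and put $\iota_{k+1}(\xi):=\iota_k\theta_k(\xi/2)$. Then $V_{k+1}\subset V_k\cap U_k$, so $\bigcap_kV_k=\varnothing$. Define
\[
\Theta(\xi):=\iota_k\theta_k(2^k\xi)\qquad\text{if }2^{-k-1}\le\nu(\xi)\le2^{-k}.
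\]
The formulas agree on overlaps because each $\theta_k$ fixes $\Lambda$. These layers, and their images, form locally finite closed covers of $E$. So $\Theta$ is a homeomorphism satisfying (i) and (ii).

By (ii), $\Theta$ has limit $x$ at $o$, and $\Theta^{-1}$ has limit $o$ at $x$. Any other point of $\beta(E\cup\{o\})$ is surrounded by some $\{\nu\ge c\}$, and any other point of $\beta E$ by some $E\setminus V_k$. Now (iii) follows from Lemma \ref{ext}.
\end{proof}

\begin{thm}\label{local}
For every $x\in\partial M$ there are a bounded semialgebraic set $K$ and a homeomorphism of germs $(\beta M,x)\to(\beta T(K),o)$ under which $M\cup\{x\}$ corresponds to $T(K)$.
\end{thm}
\begin{proof}
We may replace $M$ by any set surrounding $x$. Assume that $M$ is bounded, and choose a semialgebraic set $A\subset M$ of least dimension, say $e+1$, with $x\in\cl(A)$. Here $e\ge0$ because $x\notin M$. Triangulate the Euclidean closure of $M$ compatibly with $M$ and $A$. Then $x\in\cl(\sigma)$ for an open simplex $\sigma\subset A$ of dimension $e+1$.

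The complement of the open star of $\sigma$ meets the closure of $\sigma$ in $M$ in a set of dimension $\le e$. So the trace of the open star on $M$ surrounds $x$, by \ref{basic}(c). This trace is the product of $\sigma$ with an open cone over a union $K'$ of open simplices of the link of $\sigma$. Shrinking the cone, we may assume $M=\sigma\times\cone(K')$.

Identify $\sigma$ with $\R^{e+1}$. Outside a compact set it is covered by the sectors $\{\pm y_i\ge\max_j|y_j|,\ |y_i|\ge1\}$. Each of them is a copy of $B$, in the coordinates $1/|y_i|$ and $y_j/y_i$ for $j\ne i$. The point $x$ lies in the closure of one sector, and it is generic there by minimality of $e$. For the same reason this sector surrounds $x$ in $\sigma$. So we may assume $M=E$, and Lemma \ref{model} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Identify a closed neighborhood of $p$ with $T(K)$, in such a way that $p=o$ and $T(K)\setminus\Lambda$ is open in $M$. Apply Lemma \ref{model} with $e=0$ and $K'=K$, where $x$ is the only point of $\partial B$. The set $E$ surrounds $x$ in $M\setminus\{p\}$. Extend $\Theta$ by the identity to a homeomorphism of $M\setminus\{p\}$. The proof of Lemma \ref{model}(iii) shows that it extends to a homeomorphism $\beta M\to\beta(M\setminus\{p\})$ with $p\mapsto x$.
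\end{proof}

\section{Homeomorphisms between maximal spectra}\label{s3}

We first show that only finitely many points can be sent into the remainder. Theorem \ref{local} then identifies them as tips.

\begin{lem}\label{gap}
Let $f,s\in\Ss^*(M)$ with $s>0$, and let $a\in\R$. There is a continuous function on $\{\widehat s=0\}$ that equals $-1$ where $\widehat f<a$ and $1$ where $\widehat f>a$.
\end{lem}
\begin{proof}
Take the extension of $g_a:=(f-a)/(|f-a|+s)\in\Ss^*(M)$.
\end{proof}

\begin{lem}\label{arcs}
The remainder $\partial M$ contains no arc.
\end{lem}
\begin{proof}
Assume that $M$ is bounded, with Euclidean closure $X$, and let $J\subset\partial M$ be an arc. The set $X\setminus M$ is a countable union of compact semialgebraic sets. By Baire's theorem we may shrink $J$ so that $q:\beta M\to X$ maps it into one of them, say $A$. The function $s:=\dist(\cdot,A)$ is positive on $M$, and $\widehat s$ vanishes on $J$.

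Choose $f\in\Ss^*(M)$ with $\widehat f$ not constant on $J$. For each $a$ in the interior of the interval $\widehat f(J)$, the function $\widehat g_a$ takes both values $\pm1$ on $J$. So $J\cap\{|\widehat g_a|<1\}$ is a nonempty open subset of $J$, and it lies in $\{\widehat f=a\}$. We obtain uncountably many disjoint nonempty open subsets of an arc, which is absurd.
\end{proof}

\begin{prop}\label{finite}
If $\gamma:\beta N\to\beta M$ is a homeomorphism, then $\gamma(N)\setminus M$ is finite.
\end{prop}
\begin{proof}
Let $\mu(M)$ be the set of points of $\beta M$ with a metrizable neighborhood. By \cite[Lem.~4.1]{FG1} or \cite[Thm.~4.12]{FG2}, $\mu(M)$ is the union of $M_{\lc}$ and a finite subset of $\partial M$. Since $\gamma(\mu(N))=\mu(M)$, the set $\gamma(N_{\lc})\setminus M$ is finite.

Let $M_1$ be $\rho(M)$ with its finitely many isolated points removed. We claim that $\cl(M_1)$ is the closure of the union of all arcs in $\beta M\setminus\mu(M)$. By curve selection, each point of $M_1$ lies on such an arc. Conversely, if such an arc were not contained in $\cl(M_1)$, it would have a subarc missing $\rho(M)$. This subarc would lie in $\partial M$, contrary to Lemma \ref{arcs}.

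Define $N_1$ in the same way. By the claim, $\gamma$ restricts to a homeomorphism $\beta N_1\to\beta M_1$. By induction on $\dim N$, the set $\gamma(N_1)\setminus M_1$ is finite. Since $N\setminus(N_{\lc}\cup N_1)$ is finite, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $T(\varnothing)=[0,1]$. If $K$ is compact and nonempty, then $\rho(T(K))=\{o\}$. If $K$ is not compact, then $\rho(T(K))=T(\rho(K))$. In particular $\tau(M)\cap M_{\lc}=\eta(M)$. The operator $\rho$ is local and topological, so by iteration each tip of $M$ is an endpoint or an isolated point of some $\rho^j(M)$, $j\ge0$. These sets are semialgebraic, and empty for large $j$. Hence $\tau(M)$ is finite.

Let $p\in N$ and $x:=\gamma(p)$. By Proposition \ref{finite}, applied to $\gamma$ and $\gamma^{-1}$, the sets $\gamma(N)$ and $M$ agree in a punctured neighborhood of $x$. So the germs $(N,p)$ and $(M\cup\{x\},x)$ are homeomorphic. If $p$ is not a tip, Theorem \ref{local} excludes $x\in\partial M$. Thus $x\in M$, and $x$ is not a tip either. The same argument applies to $\gamma^{-1}$.
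\end{proof}

\section{Maximal spectra and links at infinity}\label{s4}

The next lemma is the source of the PL information: it produces semialgebraic functions from a purely topological hypothesis.

\begin{lem}\label{tame}
Let $N$ be locally compact and let $u:\partial N\to\R$ be continuous. Assume that $\{u<a\}$ and $\{u>a\}$ have disjoint closures for every $a\in\R$. Then for all but countably many $a$ there is a nonnegative $\psi\in\Ss^*(N)$ with $\{u\le a\}=\partial N\cap\{\widehat\psi=0\}$.
\end{lem}
\begin{proof}
Fix a gauge $s$. For each $a$, choose disjoint closed semialgebraic sets $A_a,C_a\subset N$ surrounding $\{u<a\}$ and $\{u>a\}$ respectively. Choose an integer $k(a)$ such that $\dist(\cdot,A_a)\ge s^{k(a)}$ on $C_a$. If $a<b$, then $\cl(C_b\setminus C_a)$ misses $\partial N$. So
\begin{equation}\label{nest}
C_b\cap\{s<\veps\}\subset C_a\quad\text{for some }\veps>0.
\end{equation}

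Suppose that the conclusion fails for an uncountable set $I$ of values $a$. Every semialgebraic subset of $N$ belongs to one of countably many semialgebraic families, obtained by treating the coefficients of a defining formula as parameters. So, shrinking $I$, we find an integer $k$ and a semialgebraic family $(A^w)_{w\in W}$ such that $k(a)=k$ and $A_a=A^{w(a)}$ for all $a\in I$. We take $\dim W$ minimal subject to $I$ being uncountable. Then a semialgebraic subset of $W$ of smaller dimension contains $w(a)$ for only countably many $a$.

For rational $b$, consider the semialgebraic set
\[
G_b:=\{(w,t)\in W\times(0,1):\ \dist(x,A^w)\ge t^k\text{ for all }x\in C_b\text{ with }s(x)=t\}.
\]
Its frontier in $W\times(0,1)$ has dimension $\le\dim W$. Hence the set $Z_b$ of those $w\in W$ for which $(w,0)$ is adherent to this frontier has dimension $<\dim W$. We can therefore fix $a\in I$ such that:
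\begin{itemize}
\item[($\alpha$)] $w(a)\notin Z_b$ for all rational $b$;
\item[($\beta$)] each neighborhood of $w(a)$ contains $w(a')$ for some $a'\in I$ with $a'>a$.
\end{itemize}
Indeed, ($\alpha$) excludes countably many values. So does ($\beta$), because for each ball $O$ with rational center and radius the set $\{a\in I:w(a)\in O\}$ has at most one maximum. Define
\[
\psi(x):=\min\Big\{1,\ \inf_{w\in W}\Big(\|w-w(a)\|+\frac{\dist(x,A^w)}{s(x)^k}\Big)\Big\}.
\]
This function has a semialgebraic graph. It is continuous, since the terms of the infimum, truncated at $1$, form a locally equicontinuous family.

For $a'$ as in ($\beta$), we have $\psi\le\|w(a')-w(a)\|$ on $A_{a'}$, and this set surrounds $\{u\le a\}$. So $\widehat\psi=0$ on $\{u\le a\}$.

Now let $b>a$ be rational. By \eqref{nest}, $(w(a),t)\in G_b$ for small $t$. By ($\alpha$), there are a connected neighborhood $W'$ of $w(a)$ in $W$ and $\veps>0$ such that $W'\times(0,\veps)$ misses the frontier of $G_b$. Hence $W'\times(0,\veps)\subset G_b$. Choose $\delta\in(0,1)$ such that $W'$ contains all points of $W$ within $\delta$ of $w(a)$. Then $\psi\ge\delta$ on $C_b\cap\{s<\veps\}$, and so $\widehat\psi>0$ on $\{u>b\}$. Thus the conclusion holds for $a$, a contradiction.
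\end{proof}

\subsection{Labelled complexes}
Let $\Pi$ be a finite partially ordered set. Let $X$ be a finite simplicial complex whose vertices are labelled by elements of $\Pi$, so that the labels in each simplex form a chain. For $\sigma\in\Pi$, let $\lambda_\sigma$ be the sum of the barycentric coordinates of the vertices labelled $\sigma$. Put
\[
\ell_\sigma:=\sum_{\sigma'>\sigma}\lambda_{\sigma'},\qquad O_\sigma:=\{\lambda_\sigma>0\},\qquad X_\sigma:=O_\sigma\cap\{\ell_\sigma=0\}.
\]
We call the sets $X_\sigma$ the \emph{strata}. For a chain $\kappa$ put $O_\kappa:=\bigcap_{\sigma\in\kappa}O_\sigma$.

\begin{lem}\label{label}
Given a chain $\kappa$, there are arbitrarily small open neighborhoods $V_\sigma\subset O_\sigma$ of the strata $X_\sigma$, $\sigma\in\kappa$, such that the inclusion of $V_\kappa:=\bigcap_{\sigma\in\kappa}V_\sigma$ in $O_\kappa$ is a weak homotopy equivalence.
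\end{lem}
\begin{proof}
Let $r_\sigma:O_\sigma\to X_\sigma$ discard the coordinates with label $>\sigma$ and renormalize. It moves a point by at most $\ell_\sigma\cdot\operatorname{diam}X$. So the sets $V_\sigma:=\{x\in O_\sigma:\ell_\sigma(x)<\veps_\sigma(r_\sigma(x))\}$, with $\veps_\sigma$ positive and continuous on $X_\sigma$, form a basis of neighborhoods of $X_\sigma$. We show that any such choice works.

Write $\kappa=\{\sigma_0<\dots<\sigma_n\}$. For $0<b\le1$, let $m_i^b:O_\kappa\to O_\kappa$ multiply the coordinates with label $>\sigma_i$ by $b$ and renormalize. These maps commute. For $j\le i$, the map $m_i^b$ leaves $r_{\sigma_j}$ unchanged and does not increase $\ell_{\sigma_j}$, so it keeps points of $V_{\sigma_j}$ in $V_{\sigma_j}$. Also, $m_i^b$ maps any given compact subset of $O_\kappa$ into $V_{\sigma_i}$ when $b$ is small.

Let $D\subset O_\kappa$ be compact. Choose $c_0,\dots,c_n$ in this order so that
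\[
m_i^{c_i}m_{i-1}^{b_{i-1}}\cdots m_0^{b_0}(D)\subset V_{\sigma_i}\qquad\text{whenever }c_j\le b_j\le1\text{ for all }j<i.
\]
In $m_n^{b_n}\cdots m_0^{b_0}$, start with all $b_i=1$. Lower $b_n$ to $c_n$, then $b_{n-1}$ to $c_{n-1}$, and so on. This homotopy moves $D$ into $V_\kappa$. While $b_i$ is being lowered, a point that started in $D\cap V_\kappa$ lies in $V_{\sigma_j}$ for all $j$: for $j\le i$ by the previous paragraph, and for $j>i$ by the choice of $c_j$. So every map of a disc to $O_\kappa$ with boundary in $V_\kappa$ is homotopic, through such maps, to a map into $V_\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We prove a more precise statement.

\begin{thm}\label{approx}
Let $N,M$ be locally compact without endpoints. Let $\gamma:\beta N\to\beta M$ be a homeomorphism, with restriction $h:N\to M$. Fix a collar $Q\times(0,1]$ of $M$ and $\veps>0$. Then there are a collar $P\times(0,1]$ of $N$ and a PL surjection $f:P\to Q$ with contractible fibers such that
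\[
\dist(\pr h(p,t),f(p))<\veps\qquad\text{for all sufficiently small $t$ and all }p\in P.
\]
\end{thm}
\begin{proof}
Let $q_M:\beta M\to\ol M$ be the natural map, and put $\varphi:=q_M\gamma|_{\partial N}:\partial N\to Q$.

\step{Step 1. A generic dual decomposition of $Q$.}
Take a triangulation $L$ of $Q$ whose closed stars have diameter $<\veps$, with barycentric coordinates $\alpha_v$. Given small real numbers $c_v$, let $\sigma(y)$ be the set of vertices $v$ at which $\alpha_v(y)+c_v$ is maximal. It is a face of the carrier of $y\in Q$. Put
\[
D_v:=\{y:v\in\sigma(y)\}=\bigcap_{v'\ne v}\{\alpha_{v'}-\alpha_v\le c_v-c_{v'}\}.
\]
Each $\alpha_{v'}-\alpha_v$ extends to a semialgebraic function on $\ol M$. By Lemma \ref{gap} for $M$, transported by $\gamma$, the function $(\alpha_{v'}-\alpha_v)\circ\varphi$ satisfies the hypothesis of Lemma \ref{tame}. So for a suitable choice of the $c_v$ there are $\psi_v\in\Ss^*(N)$ with
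\[
\varphi^{-1}(D_v)=\partial N\cap\{\widehat\psi_v=0\}\qquad\text{for every vertex }v.
\]

Let $\Pi$ be the set of simplices of $L$, ordered by \emph{reverse} inclusion, together with a largest element $\infty$. Let $b_\sigma$ be the interior point of $\sigma$ at which the numbers $\alpha_v+c_v$, $v\in\sigma$, coincide. These points define a derived subdivision $L'$. On its open simplex $b_{\sigma_0}\cdots b_{\sigma_n}$, where $\sigma_0\subset\dots\subset\sigma_n$, we have $\sigma(y)=\sigma_0$.

Let $Y$ be the cone over $L'$. Label $b_\sigma$ by $\sigma$ and the apex by $\infty$, so that the simplices of $Y$ correspond to the chains of $\Pi$. Identify the complement of the apex with $Q\times[0,1)\subset\ol M$. For $\sigma\ne\infty$, the stratum $Y_\sigma$ is $\{y\in Q:\sigma(y)=\sigma\}$.

\step{Step 2. A matching compactification of $N$.}
Assume that $N$ is bounded, identify it with the graph of $(\psi_v)_v$, and let $X$ be the Euclidean closure of this graph. Then $N$ is open in $X$. Let $q_N:\beta N\to X$ be the natural map. The closed semialgebraic sets $X^v:=\{x\in X\setminus N:\psi_v(x)=0\}$ satisfy $q_N^{-1}(X^v)=\varphi^{-1}(D_v)$.

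Put $\sigma(x):=\{v:x\in X^v\}\in\Pi$ for $x\in X\setminus N$, and $\sigma(x):=\infty$ for $x\in N$. Triangulate $X$ so that $X\setminus N$ and all $X^v$ are subcomplexes. Then $\sigma(\cdot)$ is constant on open simplices and does not increase in $\Pi$ on passing to a face. Subdivide barycentrically and label each vertex $x$ by $\sigma(x)$. We get a labelled complex with strata $X_\sigma=\{x:\sigma(x)=\sigma\}$, and
\begin{equation}\label{strata}
\gamma(q_N^{-1}(X_\sigma))=q_M^{-1}(Y_\sigma)\qquad\text{for }\sigma\ne\infty.
\end{equation}

The labels define a simplicial map $F:X\to Y$. Let $\ol F:\{\lambda_\infty<1\}\to Q$ be $F$ followed by projection from the apex. Put $P:=\{\lambda_\infty=\frac12\}\subset X$ and $f:=\ol F|_P$, which is a PL map. The segments that join $\{\lambda_\infty=0\}$ to $\{\lambda_\infty=1\}$ within simplices make $\{0<\lambda_\infty\le\frac12\}$ a collar $P\times(0,1]$ of $N$, on which $\ol F(p,t)=f(p)$.

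At each point of $\partial N$, the maps $\ol Fq_N$ and $\varphi$ take values in the same stratum, so their distance is $<\veps$. By continuity, $\ol Fq_N$ and $\pr q_M\gamma$ are at distance $<\veps$ on a neighborhood of $\partial N$. This is the required estimate.

\step{Step 3. The fibers.}
Let $y\in Q$, and let $\kappa$ consist of $\infty$ and the labels of the carrier of $y$ in $L'$. Then $f^{-1}(y)$ is the fiber of $F$ over an interior point of the simplex $\kappa$ of $Y$. Moving the weights $\lambda_\sigma$ linearly to the coordinates of that point retracts $O^X_\kappa$ onto $f^{-1}(y)$ by a deformation. Here superscripts indicate the complex. The set $O^Y_\kappa$ is the open star of a simplex, so it is contractible. Note that $O^X_\kappa\subset N$ and $O^Y_\kappa\subset M$.

The maps $q_N$ and $q_M$ are closed. So by \eqref{strata}, for $\sigma\neq\infty$, the map $h$ matches the traces on $N$ of the neighborhoods of $X_\sigma$ with the traces on $M$ of the neighborhoods of $Y_\sigma$. Applying Lemma \ref{label} first to $Y$ and then to $X$, we obtain
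\[
V^X_\kappa\subset h^{-1}(V^Y_\kappa)\subset O^X_\kappa .
\]
The middle space is nonempty and weakly contractible, and the composite inclusion is a weak equivalence. Hence $O^X_\kappa$ is nonempty and weakly contractible. So the polyhedron $f^{-1}(y)$ is nonempty and contractible.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{D}]
Lemma \ref{ext} shows that (iii) implies (i).

\step{{\rm(ii)} implies {\rm(i)}.}
Let $S\subset P$ be a finite set outside which $g$ is PL. Put
\[
N^+:=N\cup(S\times\{0\})\subset\ol N,\qquad M^+:=M\cup(g(S)\times\{0\})\subset\ol M.
\]
Each added point $(p,0)$ is a semialgebraic tip, with $K$ the link of $p$ in $P$ or $Q$. So $\beta N^+\cong\beta N$ and $\beta M^+\cong\beta M$ by Theorem \ref{B}. The given homeomorphism extends to $\ol N\to\ol M$, maps $N^+$ onto $M^+$, and is semialgebraic near each point of $\ol N\setminus N^+$. By Lemma \ref{ext}, $\beta N^+\cong\beta M^+$. This argument does not use that $P$ and $Q$ are manifolds.

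\step{{\rm(i)} implies {\rm(ii)} and {\rm(iii)} if $d\ne4$.}
Apply Theorem \ref{approx} with $2\veps$ smaller than the constant of Lemma \ref{straight}. By Proposition \ref{pl}(i), there is a PL homeomorphism $g:P\to Q$ within $\veps$ of $f$. Lemma \ref{straight} gives (ii) with this $g$, and hence (iii).

\step{{\rm(i)} implies {\rm(ii)} if $d=4$.}
Choose $\veps$ as before, and so small that each subset of $Q$ of diameter $\le5\veps$ lies in a PL $4$-ball. Take $f$ from Theorem \ref{approx} and apply Proposition \ref{pl}(ii). Let $D$ be a $4$-cell, and put $\Delta:=f^{-1}(D)$. We claim that $\Delta$ has a PL embedding in $S^4$.

Choose $\veps'>0$ so that $f$ takes points at distance $<2\veps'$ to points at distance $<\veps$. Apply Theorem \ref{approx} to $\gamma^{-1}$, the collar $P\times(0,1]$ and $\veps'$. We get a second collar $Q_1\times(0,1]$ of $M$ and a map $f_1:Q_1\to P$. Apply Proposition \ref{pl}(ii) to $f_1$ and $\veps'$. The inverse of the resulting homeomorphism of $3$-skeleta extends over each punctured $4$-cell of $P$, by mapping it onto an open boundary collar in the preimage of that cell. This gives a finite set $S\subset P$ and a PL embedding $j:P\setminus S\to Q_1$ such that $f_1j$ moves points by less than $\veps'$.

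A finite set in a manifold with boundary, such as $S\cap\Delta$ in the connected manifold $\Delta$, lies in some boundary collar. So $\Delta\setminus S$ contains a PL copy $\Delta'$ of $\Delta$. For small $t$, the set $h^{-1}(j(\Delta')\times\{t\})$ projects into the $2\veps'$-neighborhood of $\Delta$ in $P$. Hence, in the first collar of $M$, the set $j(\Delta')\times\{t\}$ projects into the $2\veps$-neighborhood of $D$. This neighborhood lies in a PL ball $\Omega\subset Q$. Thus $\Delta$ embeds semialgebraically in
\[
(Q_1\times\{t\})\cap(\Omega\times(0,1]).
\]
For small $t$ this set is the link at infinity of $\Omega\times(0,1]$, so it is semialgebraically homeomorphic to $\Omega$. Triangulating it compatibly with the image of $\Delta$ and using \cite{SY}, we obtain the claim.

By Lemma \ref{mazur}, the PL homeomorphism $\Bd\Delta\to\Bd D$ extends to a homeomorphism $\Delta\to D$ that is PL outside one point. Doing this for all $D$, we get $g:P\to Q$ within $\veps$ of $f$. Lemma \ref{straight} now gives (ii).

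\step{The last assertion.}
If the Schoenflies conjecture holds, each $\Delta$ above is a PL ball. Then $g$ can be taken PL, and (iii) follows. If it fails, some PL manifold $\Delta\subset S^4$ with boundary $S^3$ is not a ball. Let $\Sigma$ be $\Delta$ capped off by a ball. It is not PL homeomorphic to $S^4$, since the closed complement of a PL $4$-ball in $S^4$ is a ball. By Lemma \ref{mazur}, the sets $\Sigma\times\R$ and $S^4\times\R$ satisfy (ii). They do not satisfy (iii), because their links at infinity are not PL homeomorphic.
\end{proof}

\begin{examples}\label{ex}
(i) There is a PL manifold $P$ that is homeomorphic, but not PL homeomorphic, to the torus $T^5$ \cite{KS}. The sets $P\times(0,1)$ and $T^5\times(0,1)$ are homeomorphic, and so are their compactifications as manifolds with boundary. By Theorem \ref{D}, their maximal spectra are not homeomorphic.

(ii) Milnor's polyhedra $P,Q$ from \cite{Mi} are not PL homeomorphic, but they are one-point compactifications of PL homeomorphic open manifolds. So $P\times\R$ and $Q\times\R$ satisfy conditions (ii) and (i) of Theorem \ref{D}, but not (iii).
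\end{examples}

\appendix
\section{Three facts about manifolds}

We write $\Bd$ for the boundary of a manifold. The first result uses the method of Cohen \cite{C1,C2} and Sullivan, and we claim no novelty for it.

\begin{prop}\label{pl}
Let $f:P\to Q$ be a PL surjection with contractible fibers between closed PL $d$-manifolds, and let $\veps>0$.
\begin{itemize}
\item[(i)] If $d\ne4$, there is a PL homeomorphism $P\to Q$ within $\veps$ of $f$.
\item[(ii)] If $d=4$, then $Q$ has a decomposition into PL cells $D$ of diameter $<\veps$ such that each $f^{-1}(D)$ is a contractible PL manifold with boundary $f^{-1}(\Bd D)$. Moreover, there is a PL homeomorphism from the preimage of the $3$-skeleton onto the $3$-skeleton that takes each $f^{-1}(D)$ with $\dim D\le3$ onto $D$.
\end{itemize}
\end{prop}
\begin{proof}
Make $f$ simplicial with respect to fine triangulations, and let $D$ run over the dual cells of $Q$. By \cite[\S5]{C1}, $P_D:=f^{-1}(D)$ is a compact PL manifold of dimension $\dim D$, with boundary $f^{-1}(\Bd D)$, that collapses to a fiber of $f$. So it is contractible. If $\dim D\le3$, it is a PL ball, by the Poincar\'e conjecture proved by Perelman. Coning cell by cell proves (ii), and also (i) for $d\le3$.

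Let $d\ge5$. By induction on $\dim D$ we construct compact contractible PL manifolds $W_D$ of dimension $\dim D+1$ with
\[
\Bd W_D=P_D\cup D\cup\bigcup_{D'\subsetneq D}W_{D'}.
\]
The right side is assembled from manifolds in the pattern of the cells of the sphere $\Bd(D\times[0,1])$. That is, it is the total space of a mock bundle over this sphere, so it is a closed PL manifold \cite[II.1.2]{BRS}. It is a homotopy sphere because all its pieces are contractible. Every PL homotopy sphere bounds a contractible PL manifold: in dimensions other than $4$ it is a PL sphere, and in dimension $4$ it is smoothable and $h$-cobordant to $S^4$ \cite{KM}. This provides $W_D$.

The union $W$ of the $W_D$ is a PL cobordism from $P$ to $Q$, of dimension $\ge6$. As all pieces are contractible, $W$ retracts onto either end by a deformation that preserves every $W_D$. Let $r:W\to Q$ be the resulting retraction. We use Quinn's thin $h$-cobordism theorem \cite[Thm.~2.7]{Q} in the following form. Given $Q$ and $\veps$, there is $\delta>0$ such that, if the tracks of both deformations have $r$-images of diameter $<\delta$, then $W$ has a PL product structure $P\times[0,1]$ whose arcs have $r$-images of diameter $<\veps/2$. (Quinn's $(\delta,1)$-connectedness hypothesis holds because $r$ is a $\delta$-homotopy equivalence.) If the cells have diameter $<\min\{\delta,\veps/2\}$, following these arcs gives the required PL homeomorphism.
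\end{proof}

\begin{lem}[Mazur \cite{Ma}]\label{mazur}
Let $\Delta\subset S^4$ be a compact PL $4$-manifold with boundary $S^3$. Then $\Delta$ minus an interior point is PL homeomorphic to $S^3\times[0,\infty)$.
\end{lem}
\begin{proof}
Capping off $\Delta$ and its closed complement gives PL manifolds $\Sigma,\Sigma'$ with $\Sigma\#\Sigma'\cong S^4$. Bracketing $\Sigma\#\Sigma'\#\Sigma\#\Sigma'\#\cdots$ in two ways shows that $\Sigma$ minus a point is PL homeomorphic to $\R^4$. Remove the cap and apply the PL annulus theorem.
\end{proof}

The last lemma is a standard squeezing argument.

\begin{lem}\label{straight}
For each closed PL manifold $Q$ there is $\veps>0$ with the following property. Let $N,M$ have collars $P\times(0,1]$ and $Q\times(0,1]$. Let $h:N\to M$ and $g:P\to Q$ be homeomorphisms with $\dist(\pr h(p,t),g(p))<\veps$ for all small $t$ and all $p$. Then some homeomorphism $N\to M$ equals $g\times\id$ on suitable collars.
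\end{lem}
\begin{proof}
By the theorem of Edwards and Kirby \cite[Thm.~5.1]{EK}, there is $\veps>0$ such that any embedding $Q\times(-3,3)\to Q\times\R$ within $2\veps$ of the inclusion can be changed on a compact set, keeping its image, so as to become the identity on $Q\times[-1,1]$.

Identify $P$ with $Q$ by $g$. Starting from a small $a_0$, choose alternately decreasing sequences $a_j,b_j$ such that
\[
h(Q\times[a_j,a_0])\subset Q\times(b_j,1),\qquad h(Q\times(0,a_{j+1}])\subset Q\times(0,b_j).
\]
Fix an integer $l>2/\veps$. Reparametrize $(0,a_0]$ and $(0,b_0]$ by decreasing semialgebraic homeomorphisms onto $[-4,\infty)$ that send $a_j$, respectively $b_j$, to $-4+j/l$ for $j\le8l$. In these coordinates $h$ is within $2\veps$ of the inclusion on $Q\times(-3,3)$. So we may assume that it is the identity on $Q\times[-1,1]$. By connectedness it then maps each component of $Q\times(0,\infty)$ onto itself, and we redefine it there as the identity.
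\end{proof}

\end{document}
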